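# CHEEGER INEQUALITIES FOR SPECTRAL CLUSTERING WITH $k$-MEANS

Claude

*Autonomous unpublished manuscript*

In practice, spectral clustering runs $k$-means on the first $k$ eigenvectors of a graph Laplacian. Known guarantees either assume that the data are well clustered or replace $k$-means by another rounding procedure. We prove that the algorithm itself satisfies a Cheeger inequality on every graph. Its two-way partition has normalized cut at most $2\sqrt{\lambda_2}$. For general $k$, every cluster in an unweighted graph on $n$ vertices has conductance $O(k^{3/2}\sqrt{\lambda_k\log n})$. Row normalization followed by a sweep replaces $\log n$ by $\log k$, which answers a question of Lee, Oveis Gharan and Trevisan. A polynomial loss in $k$ is unavoidable, but a random projection before the $k$-means step reduces it to a polylogarithmic loss for the normalized cut. The bounds for general $k$ also hold for local optima computable in polynomial time, and the bound for the standard algorithm passes to the large sample limit.

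**1. Introduction.** Spectral clustering has two stages. The data are embedded in $\mathbb R^k$ by eigenvectors of a graph Laplacian, and the embedded points are grouped by $k$-means [3, 17, 21, 24]. Von Luxburg, Belkin and Bousquet [25] asked whether clusterings converge as the sample grows, and whether the limit is a reasonable partition. They settled the convergence of the first stage. The quality of the partition depends on the second stage, which raises two questions:

- If the first $k$ eigenvalues are small, must the clusters returned by $k$-means be weakly connected to each other?
- If so, does this remain true for solutions that can be computed efficiently, and for their large sample limits?

One line of earlier work changes the second stage. Cheeger's inequality [2, 22] finds a set of conductance at most $\sqrt{2\lambda_2}$ by trying all thresholds of the second eigenvector. Simple fixed thresholds can fail badly (Guattery and Miller [7]). For general $k$, Lee, Oveis Gharan and Trevisan [9] used random geometric partitions to find $k$ disjoint sets of conductance $O(k^2\sqrt{\lambda_k})$; see also Louis et al. [12]. Li [11] recently obtained the optimal existence bound $O(\sqrt{\lambda_k\log k})$. None of these results concerns the output of $k$-means. Whether $k$-means itself can be analyzed in this setting is posed as an open problem in [9].

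A second line of work keeps $k$-means and restricts the data. Ng, Jordan and Weiss [17] perturb a disconnected graph. Peng, Sun and Zanetti [18] and Macgregor and Sun [15] assume that $\lambda_{k+1}$ is large compared with the conductance of the best clusters. Schiebinger, Wainwright and Yu [20] and García Trillos, Hoffmann and Hosseini [5] consider well-separated mixtures. These assumptions force the embedded points into $k$ tight groups.

We answer both questions without such assumptions. To our knowledge, these are the first worst-case conductance guarantees for $k$-means rounding. As existence statements our bounds are weaker than that of [11]; their content is that the algorithm in common use achieves them.

The proof rests on two observations. First, the map sending a point to its nearest center is monotone. Testing the eigenvalue equation against this map shows that cut edges are, on average, close to the cell boundaries. Second, an optimal $k$-means solution cannot have much mass near its cell boundaries, whatever the distribution.

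Some ingredients have precedents. Optimal cell boundaries are known to be null sets [6], and Telgarsky and Vattani [23] showed that optimality under single-point moves keeps points away from them. Levrard [10] uses a linear bound on the mass near the boundaries as a hypothesis. Relocating one center is the basic move of Kanungo et al. [8]. Our proof for $k=2$ adapts the concavity argument of Lovász and Simonovits [13]. Row normalization, the final sweep and random projection all appear in [9], and Macgregor [14] runs $k$-means in $O(\log k)$ dimensions on well-clustered graphs.

Sections 2 and 3 describe the algorithms and results, and Section 4 fixes notation. The main inequality is proved in Section 5. Row normalization and projection are treated in Sections 6 and 7, and local search and consistency in Section 8. Section 9 gives examples that delimit the results.

**2. Spectral clustering.** Let $K$ be a symmetric nonnegative similarity matrix on a finite set $\mathcal X$, with positive degrees $d_x=\sum_yK_{xy}$ and degree matrix $D$. Put
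$$\mu(x)=\frac{d_x}{\sum_zd_z},\qquad J(x,y)=\frac{K_{xy}}{\sum_zd_z},\qquad L=I-D^{-1}K .$$
Let $0=\lambda_1\le\dots\le\lambda_k$ be the first eigenvalues of $L$, where $k\ge2$. Choose eigenvectors $f_1=1,f_2,\dots,f_k$ orthonormal in $L^2(\mu)$, and write
$$F=(f_1,\dots,f_k),\qquad \Lambda=\lambda_1+\dots+\lambda_k .$$
The conductance of a set and the normalized cut of a partition are
$$\phi(A)=\frac{J(A\times A^c)}{\mu(A)},\qquad \operatorname{Ncut}(B_1,\dots,B_k)=\sum_i\phi(B_i).$$
Since $\phi(A)$ is the Rayleigh quotient of $1_A$, Ky Fan's principle shows that the smallest normalized cut satisfies $\operatorname{Ncut}^*\ge\Lambda$.

---

**Algorithm A (standard).** Run $k$-means on the points $F(x)$ with weights $\mu(x)$. Output the cells $B_1,\dots,B_k$.

**Algorithm B (row-normalized).** Run $k$-means on the points $F(x)/|F(x)|$ with weights $|F(x)|^2\mu(x)$. From each cell $B_i$, output a level set $S_i=B_i\cap\{|F|^2>t_i\}$ of smallest conductance.

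---

Algorithm A is normalized spectral clustering with the degree weights of [3]; unweighted $k$-means is discussed in Section 5.5. Algorithm B is the scheme of [9], with weighted $k$-means in place of the random partition.

**3. Informal statement of the results.** In Results 1 and 2, the $k$-means problem is solved exactly.

RESULT 1 (*The standard algorithm*). On every graph, Algorithm A returns $k$ nonempty clusters with
$$\max_i\phi(B_i)\le64\,k^{3/2}\sqrt{\ell\lambda_k},\qquad \operatorname{Ncut}\le64\,k^{3/2}\sqrt{\ell\operatorname{Ncut}^*},$$
where $\ell=\log(8\max|F|^2)$. On unweighted graphs with $n$ vertices, $\ell\le\log(8n^2)$. For $k=2$ we have $\operatorname{Ncut}\le2\sqrt{\lambda_2}$.

The square root is the best possible dependence on the eigenvalue, as cycles show. The other two factors can be reduced by simple preprocessing.

RESULT 2 (*Row normalization and projection*). Algorithm B returns $k$ disjoint sets of conductance $O(k^{3/2}\sqrt{\lambda_k\log k})$. If the points are projected randomly to $O(\log k)$ dimensions before $k$-means is run, then with probability at least $2/3$ the average conductance is $O(\log k\sqrt{\ell\lambda_k})$ for Algorithm A and $O((\log k)^{3/2}\sqrt{\lambda_k})$ for Algorithm B.

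No method can avoid a factor $\sqrt{\log k}$ [9], so the last bound is within a factor $\log k$ of optimal.

RESULT 3 (*Local search and consistency*). Up to constants, the bounds for general $k$ hold for the output of a local search, which runs in polynomial time on connected unweighted graphs. In the sampling model of [25], the clusterings of Algorithm A converge along subsequences to partitions of the data space, and every such limit satisfies the Cheeger inequality.

RESULT 4 (*Limits of the guarantees*). Thresholding at zero has no Cheeger guarantee, and neither do arbitrary fixed points of Lloyd's iteration. The factor $\ell$ cannot be dropped for $k=3$. Without projection, all $k$ clusters can have conductance at least $3/4$ although $\lambda_k\le12/k$.

**4. Prerequisites and notation.** We use a setting that contains both graphs and their limits.

GENERAL ASSUMPTIONS. The space $(\mathcal X,\mu)$ is a probability space, and $J=w\cdot\mu\otimes\mu$ for a symmetric function $w\ge0$ with $\int w(x,y)\,d\mu(y)\le1$. The bottom of the spectrum of
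$$Lf(x)=\int w(x,y)\,(f(x)-f(y))\,d\mu(y)$$
consists of eigenvalues $0=\lambda_1\le\dots\le\lambda_k$ with bounded orthonormal eigenfunctions $f_1=1,\dots,f_k$.

The unnormalized Laplacian is included: take $\mu$ uniform and $L=(D-K)/\max_xd_x$. For vector-valued $f,h$ we have
$$2\langle Lf,h\rangle=\iint(f(x)-f(y))\cdot(h(x)-h(y))\,dJ.\tag{1}$$

We describe $k$-means for a finite measure $\sigma$ on $\mathcal X$ and a bounded map $Y:\mathcal X\to\mathbb R^p$. Let $M=\sup|Y|$. A *configuration* $\mathcal C=(c_1,\dots,c_k)$ consists of points in the closed ball of radius $M$ about the origin. The cost of any finite set of centers is
$$W(\mathcal C)=\int\min_{c\in\mathcal C}|Y-c|^2\,d\sigma .$$
Assign each point to a nearest center, breaking ties measurably. This gives cells $B_i$ with masses $\sigma_i=\sigma(B_i)$ and centroids $m_i$, where $m_i=c_i$ if $\sigma_i=0$. For $x\in B_i$ put $c(x)=c_i$ and $m(x)=m_i$, and define the *margin*
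$$g(x)=\min_{j\ne i}|Y(x)-c_j|^2-|Y(x)-c_i|^2\ \ge0 .$$
The separation of cell $i$ is measured by
$$s_i=\min_{j\ne i}|c_i-c_j|,\qquad \Delta_i=\sigma_is_i^2 .$$

Let $\mathcal C_i$ be $\mathcal C$ with $c_i$ deleted, and let $R_i(x)$ be $Y(x)$ minus a nearest point of $\mathcal C_i$. Denote by $V_i$ the largest eigenvalue of $\int R_iR_i^t\,d\sigma$, and by $u_i$ a corresponding unit eigenvector.

Fix a family $\Xi$ of $O(p^2)$ vectors in $\{-1,1\}^p$ such that a uniformly chosen member has four-wise independent unbiased coordinates [1]. The second and fourth moments and Hölder's inequality give
$$\mathbb E_{\xi\in\Xi}|\xi\cdot z|\ge|z|/\sqrt3\qquad(z\in\mathbb R^p).\tag{2}$$

DEFINITION 5 (*Stable configurations*). A *move* replaces one center $c_i$ by $m_i$, or by a point $c_j+t\xi$ with $1\le j\le k$, $t\in\mathbb R$ and $\xi\in\Xi\cup\{u_i\}$. A configuration is *$\eta$-stable* if no move lowers $W$ by more than $\eta$.

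Every minimizer of $W$ is $0$-stable. The move to the centroid shows that an $\eta$-stable configuration satisfies $\sigma_i|m_i-c_i|^2\le\eta$. If $k\eta\le1$, it follows that
$$\|c-m\|_{L^2(\sigma)}\le1,\qquad \|c\|_{L^2(\sigma)}\le\|Y\|_{L^2(\sigma)}+1.\tag{3}$$

We call $(Y,\sigma)$ *isotropic* if $p=k$ and $\int YY^t\,d\sigma=I$. In that case we put
$$\ell=\log\big(8M^2\sigma(\mathcal X)\big).$$
Both algorithms use isotropic pairs. For Algorithm B, $\ell=\log(8k)$. For Algorithm A, $\ell=\log(8\sup|F|^2)$, and on a finite graph $|F(x)|^2\le1/\mu(x)$.

The following result is needed only in Section 7.

THEOREM 6 (Makarychev, Makarychev and Razenshteyn [16]). *There is an absolute constant $C_0$ with the following property. Let $Y:\mathcal X\to\mathbb R^k$ be bounded, let $p\ge C_0\log k$, and let $G$ be a $p\times k$ matrix with independent $N(0,1/p)$ entries. With probability at least $0.9$, for every $j\le k$ the optimal $j$-means cost of $GY$ is at least half that of $Y$.*

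In [16], the costs of all $j$-clusterings of a finite set are shown to be preserved up to a factor $1+\varepsilon$, with probability $1-\delta$, in dimension $O(\varepsilon^{-2}\log(j/\varepsilon\delta))$. We take $\delta=1/(10k)$ and a union bound over $j$. General measures follow by approximation and Fatou's lemma, since optimal costs are continuous in the quadratic Wasserstein distance.

**5. The Cheeger inequality for the standard algorithm.**

5.1. *Overview of the method.* For a symmetric measure $H$ on $\mathcal X\times\mathcal X$, define the *boundary measure* of cell $i$ by
$$\nu_i(A)=H\big((A\cap B_i)\times B_i^c\big).$$
When $H=J$, we have $\nu_i\le\mu$ and $\phi(B_i)=\nu_i(\mathcal X)/\mu(B_i)$. We bound the mass of $\nu_i$ in three steps.

STEP 1 (*Flux*). The integral of the margin against $\nu_i$ is controlled by the eigenvalues.

STEP 2 (*Margin*). If a measure dominated by $\sigma$ has small integrated margin, then its mass is small. Otherwise a slight displacement of one center would lower the cost.

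STEP 3 (*Separation*). Step 2 needs a lower bound on $\Delta_i$. If $\Delta_i$ were small, the center $c_i$ would be better used elsewhere.

5.2. *Step 1: The flux inequality.*

PROPOSITION 7 (Flux). *For every configuration and every finite symmetric measure $H$,*
$$\sum_i\int g\,d\nu_i\le\iint(Y(x)-Y(y))\cdot(c(x)-c(y))\,dH .$$

PROOF. If $x\in B_i$ and $y\in B_j$ with $i\ne j$, then
$$2(Y(x)-Y(y))\cdot(c_i-c_j)=\big(|Y(x)-c_j|^2-|Y(x)-c_i|^2\big)+\big(|Y(y)-c_i|^2-|Y(y)-c_j|^2\big).$$
The right side is at least $g(x)+g(y)$. Pairs in the same cell contribute zero. Integrate and use the symmetry of $H$. $\square$

5.3. *Step 2: The mass near the boundary.*

PROPOSITION 8 (Margin). *Let $\mathcal C$ be $\eta$-stable and $\Delta_i>0$. Let $\nu\le\sigma$ be a measure concentrated on $B_i$, and put $\Gamma=\int g\,d\nu$. Then*
$$\frac{\nu(\mathcal X)}{\sigma_i}\le8\sqrt{\frac{p(\Gamma+\eta)}{\Delta_i}} .$$

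PROOF. Write $R=Y-c_i$, and let $v=t\xi$ with $t>0$ and $\xi\in\Xi$. Replace $c_i$ by $c_i-v$. A point of $B_i$ may use the new center or its second nearest center, and all other points may keep their centers. Stability therefore gives
$$-\eta\le\int_{B_i}\min(2v\cdot R+|v|^2,\,g)\,d\sigma\le\sigma_i|v|^2+2v\cdot\int_{B_i}R\,d\sigma-\int_{B_i}(2v\cdot R-g)_+\,d\sigma .$$
Adding the same inequality for $-v$, we obtain
$$\int_{B_i}(2|v\cdot R|-g)_+\,d\sigma\le2pt^2\sigma_i+2\eta .$$
The integrand is nonnegative, so $\sigma$ may be replaced by $\nu$. Averaging over $\xi$ with (2) gives
$$\frac{2t}{\sqrt3}\int|R|\,d\nu\le\Gamma+2\eta+2pt^2\sigma_i .$$
Optimizing over $t$ yields
$$\int|R|\,d\nu\le\sqrt{12\,p\,\sigma_i(\Gamma+\eta)}.\tag{4}$$

For $x\in B_i$, let $c_j$ attain the minimum in $g(x)$, and put $s=|c_i-c_j|\ge s_i$. Then $g(x)\ge s^2-2s|R(x)|$, so
$$|R(x)|\ge\frac s2-\frac{g(x)}{2s}\ge\frac{s_i}2-\frac{g(x)}{2s_i}.$$
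Insert this in (4), and put $q=p(\Gamma+\eta)/\Delta_i$. We get $\nu(\mathcal X)/\sigma_i\le q+\sqrt{48q}$, which is at most $8\sqrt q$ if $q\le1$. For $q>1$ the claim is trivial. $\square$

5.4. *Step 3: Separation of the centers.*

PROPOSITION 9 (Separation). *Let $\mathcal C$ be $\eta$-stable.*

1. *Reassigning all of $B_i$ to a center at distance $s_i$ from $c_i$ raises the cost by at most $2\Delta_i+\eta$.*
2. *If $V_i>0$, then*
$$\Delta_i+\eta\ge\frac{V_i}{8k\log\big(8M^2\sigma(\mathcal X)/V_i\big)} .$$
3. *If $(Y,\sigma)$ is isotropic and $\eta\le1/(16k\ell)$, then $\Delta_i\ge1/(16k\ell)$ for all $i$.*

PROOF. *Part* 1: If the receiving center is $c_j$, the increase is
$$\sigma_i\big(|m_i-c_j|^2-|m_i-c_i|^2\big)\le\sigma_i\big(s_i^2+2s_i|m_i-c_i|\big)\le2\Delta_i+\eta .$$

*Part* 2: Put $r=u_i\cdot R_i$, and let $A_j$, $j\ne i$, be the cells of $\mathcal C_i$. For $t>0$, adding the center $c_j\pm tu_i$ to $\mathcal C_i$ lowers the cost by at least $t^2\sigma(A_j\cap\{\pm r\ge t\})$. Deleting $c_i$ and adding this center is a move. By part 1 and stability, the gain is at most $2(\Delta_i+\eta)$. Summing over $j$ and the two signs gives
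$$\sigma\{|r|\ge t\}\le4k(\Delta_i+\eta)/t^2 .$$
Now $|r|\le2M$ and $\int r^2d\sigma=V_i$. With $t_0^2=V_i/(2\sigma(\mathcal X))$ we find
$$V_i=\int_0^{2M}2t\,\sigma\{|r|\ge t\}\,dt\le\frac{V_i}2+8k(\Delta_i+\eta)\log\frac{2M}{t_0},$$
which is the claim.

*Part* 3: The $k-1$ points of $\mathcal C_i$ are orthogonal to some unit vector $u\in\mathbb R^k$. Then $u\cdot R_i=u\cdot Y$, so $V_i\ge1$ by isotropy. Apply part 2. $\square$

5.5. *Assembling the pieces.* The precise form of the first part of Result 1 is as follows.

THEOREM 10 (Cheeger inequality for Algorithm A). *Under the general assumptions, let $\mathcal C$ be $\eta$-stable for $(F,\mu)$, with $\eta\le1/(16k\ell)$. Then all $k$ cells have positive measure, and*
$$\Big(\sum_{i=1}^k\phi(B_i)^2\Big)^{1/2}\le64\,k\sqrt{\ell(\Lambda+k\eta)} .$$
*In particular, for $\eta=0$,*
$$\max_i\phi(B_i)\le64\,k^{3/2}\sqrt{\ell\lambda_k},\qquad \Lambda\le\operatorname{Ncut}(B_1,\dots,B_k)\le64\,k^{3/2}\sqrt{\ell\Lambda}.$$

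PROOF. Take $H=J$, and put $\Gamma_i=\int g\,d\nu_i$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the functions that are constant on cells, so that $m=\Pi F$. By Proposition 7, (1) and (3),
$$\sum_i\Gamma_i\le2\langle LF,c\rangle\le2\sum_j\lambda_j\|\Pi f_j\|^2+2\|LF\|\le4\Lambda .$$
Proposition 9 gives $\Delta_i\ge1/(16k\ell)$, so the cells have positive measure. Proposition 8 with $\nu=\nu_i$ now gives
$$\phi(B_i)^2\le1024\,k^2\ell\,(\Gamma_i+\eta).$$
Sum over $i$. The remaining statements follow from $\Lambda\le k\lambda_k$, the Cauchy–Schwarz inequality and Ky Fan's principle. $\square$

Many implementations give all points the same weight. After scaling, this means $\mu\le\sigma\le Q\mu$, where $Q$ is the ratio of the largest to the smallest degree. We still have $V_i\ge1$, and (3) gives $\sum_i\Gamma_i\le4\sqrt Q\,k\lambda_k$. Moreover, $\phi(B_i)\le Q\nu_i(\mathcal X)/\sigma_i$. For a minimizer of the cost, the same proof therefore gives
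$$\max_i\phi(B_i)\le64\,Q^{5/4}k^{3/2}\sqrt{(\ell+\log Q)\lambda_k}.$$

5.6. *Two clusters.* For $k=2$, an exact minimizer can be found by sorting, and the logarithm disappears.

THEOREM 11 (Two clusters). *Let $B_1,B_2$ be the cells of a minimizer of $W$ for $(F,\mu)$ with $k=2$. Then*
$$\operatorname{Ncut}(B_1,B_2)\le\sqrt{\lambda_2(4-\lambda_2)} .$$

PROOF. Write $f=f_2$ and $\psi(t)=\sqrt{t(1-t)}$. The partition $(A,A^c)$, with its centroids as centers, has cost $1-(\int_Af\,d\mu)^2/\psi(\mu(A))^2$. Label the cells so that $a=\int_{B_1}f\,d\mu/\psi(\mu(B_1))$ is positive. Optimality gives $\int_Af\,d\mu\le a\psi(\mu(A))$ for every $A$. Integrating over level sets and using the concavity of $\psi$, we get
$$\int hf\,d\mu\le a\,\psi\Big(\int h\,d\mu\Big)\qquad\text{for all }h:\mathcal X\to[0,1].$$

Apply this to $h=1_{B_1}-d\nu_1/d\mu$ and to $h=1_{B_1}+d\nu_2/d\mu$, where $H=J$, and add the results. The eigenvalue equation gives
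$$\int f\,d\nu_1-\int f\,d\nu_2=\langle Lf,1_{B_1}\rangle=\lambda_2\int_{B_1}f\,d\mu .$$
Writing $\phi_i=\phi(B_i)$ and dividing by $a\psi(\mu(B_1))$, we obtain
$$2-\lambda_2\le\sqrt{(1-\phi_1)(1+\phi_2)}+\sqrt{(1+\phi_1)(1-\phi_2)} .$$
The left side is nonnegative. The square of the right side is
$$2-2\phi_1\phi_2+2\sqrt{(1-\phi_1^2)(1-\phi_2^2)}\le4-(\phi_1+\phi_2)^2 .\qquad\square$$

**6. Row normalization.** In this section $\rho=|F|\ge1$, $\bar F=F/\rho$ and $\sigma=\rho^2\mu$. Thus $\sigma(\mathcal X)=k$ and $\ell=\log(8k)$.

THEOREM 12 (Cheeger inequality for Algorithm B). *Let $\mathcal C$ be $\eta$-stable for $(\bar F,\sigma)$, with $\eta\le1/(16k\log(8k))$. Then there are level sets $S_i=B_i\cap\{\rho^2>t_i\}$ of positive measure with*
$$\Big(\sum_{i=1}^k\phi(S_i)^2\Big)^{1/2}\le80\,k^{3/2}\sqrt{(\lambda_k+\eta)\log(8k)} .$$

If a partition is wanted, add the uncovered points to the set $S_i$ of largest measure. The conductance of the enlarged set is at most the sum of the other conductances, so the normalized cut is at most $2\sum_i\phi(S_i)$.

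The rows $\bar F$ do not satisfy an eigenvalue equation, and the next proposition supplies a substitute. We include a matrix $G$ for later use. Define
$$H=\min(\rho(x),\rho(y))^2J,\qquad a(x)=\rho(x)\int w(x,y)\rho(y)\big(\bar F(x)-\bar F(y)\big)\,d\mu(y).$$
The boundary measures of $H$ satisfy $\nu_i\le\sigma$. Put
$$E_i=\iint_{B_i\times\mathcal X}(\rho(x)-\rho(y))_+^2\,dJ .$$

PROPOSITION 13 (Flux and sweep for normalized rows). *For every configuration for $Y=G\bar F$:*

1. *We have $\sum_i\int g\,d\nu_i\le2\int|Ga|\,|c|\,d\mu$.*
2. *We have $\int|a|\,d\mu\le2k\lambda_k$ and $\sum_iE_i\le\Lambda$.*
3. *If $\sigma_i>0$, some level set $S_i$ of positive measure satisfies $\phi(S_i)\le\nu_i(\mathcal X)/\sigma_i+2\sqrt{E_i/\sigma_i}$.*

PROOF. *Part* 1: Since $g\ge0$, we may apply Proposition 7 to the larger measure $\rho(x)\rho(y)J$. By symmetry, its right side equals $2\int Ga\cdot c\,d\mu$.

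*Part* 2: We use the identity
$$|F(x)-F(y)|^2=(\rho(x)-\rho(y))^2+\rho(x)\rho(y)|\bar F(x)-\bar F(y)|^2 .\tag{5}$$
The left side has $J$-integral $2\Lambda$, which proves $\sum_iE_i\le\Lambda$.

Direct expansion gives $\rho\,LF=(L\rho)F+a$. Hence the component of $a$ orthogonal to $\bar F$ has length at most $\rho|LF|\le\lambda_k\rho^2$. The parallel component is
$$a(x)\cdot\bar F(x)=\frac12\int w(x,y)\rho(x)\rho(y)|\bar F(x)-\bar F(y)|^2\,d\mu(y).$$
It is nonnegative, and its integral is at most $\Lambda$ by (5). Thus $\int|a|\,d\mu\le k\lambda_k+\Lambda$.

*Part* 3: For $S(t)=B_i\cap\{\rho^2>t\}$ we have $\int_0^\infty\mu(S(t))\,dt=\sigma_i$ and
$$\int_0^\infty J(S(t)\times S(t)^c)\,dt=\nu_i(\mathcal X)+\iint_{B_i\times\mathcal X}(\rho(x)^2-\rho(y)^2)_+\,dJ .$$
The last integrand is at most $2\rho(x)(\rho(x)-\rho(y))_+$, so its integral is at most $2\sqrt{\sigma_iE_i}$. Some $t$ attains at most the ratio of the two $t$-integrals. $\square$

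PROOF OF THEOREM 12. Take $G=I$. As $|c|\le1$, Proposition 13 gives $\sum_i\int g\,d\nu_i\le4k\lambda_k$. Propositions 8 and 9 then give
$$\sum_i\big(\nu_i(\mathcal X)/\sigma_i\big)^2\le4096\,k^3\ell(\lambda_k+\eta).$$
Since $s_i\le2$, we have $\sigma_i\ge\Delta_i/4\ge1/(64k\ell)$, and so $\sum_i4E_i/\sigma_i\le256\,k^2\ell\lambda_k$. Combine the two bounds using Proposition 13(3) and the triangle inequality. $\square$

**7. Random projections.** The dimension of the embedding enters Proposition 8 directly. We now show that lowering it removes the polynomial loss in $k$.

Let $p=\lceil C_0\log k\rceil$, and let $G$ be as in Theorem 6. We run $k$-means on $Y=GY_0$, where $Y_0=F$ for Algorithm A and $Y_0=\bar F$ for Algorithm B. The weights $\sigma$ are unchanged, and $\ell$ keeps its value for $Y_0$. The letter $C$ denotes absolute constants.

THEOREM 14 (Cheeger inequalities after projection). *Each of the following statements holds with probability at least $2/3$, simultaneously for all $\eta$-stable configurations with $\eta\le1/(Ckp\ell)$.*

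1. *For Algorithm A, $\ \frac1k\sum_i\phi(B_i)\le C\log k\,\sqrt{\ell(\lambda_k+\eta)}$.*
2. *For Algorithm B, there are level sets $S_i\subset B_i$ with $\ \frac1k\sum_i\phi(S_i)\le C(\log k)^{3/2}\sqrt{\lambda_k+\eta}$.*

Let $\Omega$ be the event that the conclusion of Theorem 6 holds for $Y_0$ and that $\|G\|_{\rm HS}^2\le10k$. It has probability at least $0.8$. By isotropy, $\|Y\|_{L^2(\sigma)}=\|G\|_{\rm HS}$.

PROPOSITION 15 (Average separation). *On $\Omega$, the configurations in Theorem 14 satisfy $\sum_i1/\Delta_i\le Ckp\ell$.*

PROOF. Any $k-j$ centers have cost at least $j$ for $Y_0$, because their span has codimension at least $j$. On $\Omega$, any $k-j$ centers therefore have cost at least $j/2$ for $Y$.

Put $W_*=\max(W(\mathcal C),1/2)$. Then $V_i\ge W(\mathcal C_i)/p\ge W_*/p$. Moreover, $\sup|Y|^2\le10k\sup|Y_0|^2$ and $\ell\ge\log(8k)$. The logarithm in Proposition 9(2) is thus at most $C\ell$. If the constant in the restriction on $\eta$ is large enough, then $\eta\le1/20$ and
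$$\Delta_i\ge W_*/(Ckp\ell)\qquad\text{for all }i.\tag{6}$$

Let $I=\{i:\Delta_i\le1/10\}$. Join each center to one nearest other center. Every subgraph of the resulting graph has at most as many edges as vertices, so the graph is $3$-colorable. Hence $I$ contains an independent set $I'$ with $|I'|\ge|I|/3$.

Delete the centers in $I'$. Their chosen neighbors remain, so by Proposition 9(1) the cost rises by at most $|I'|/4$. The new cost is at least $|I'|/2$, which gives $|I|\le12W(\mathcal C)$. Use (6) for $i\in I$, and $1/\Delta_i<10$ for the other indices. $\square$

PROOF OF THEOREM 14. Write $\Gamma_i=\int g\,d\nu_i$. On $\Omega$, Propositions 8 and 15 and the Cauchy–Schwarz inequality give
$$\sum_i\frac{\nu_i(\mathcal X)}{\sigma_i}\le Cp\sqrt{k\ell\Big(\sum_i\Gamma_i+k\eta\Big)} .\tag{7}$$

*Part* 1: By Proposition 7, (1) and (3), $\sum_i\Gamma_i\le2\|GLF\|(\sqrt{10k}+1)$. Since $\mathbb E\|GLF\|^2\le k\lambda_k^2$, we have $\|GLF\|^2\le10k\lambda_k^2$ with probability at least $0.9$. Then $\sum_i\Gamma_i\le Ck\lambda_k$, and (7) gives the claim.

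*Part* 2: By (3), $\|c\|_{L^2(\sigma)}^2\le18k$. The cells whose centers have norm above $6$ therefore have total mass at most $k/2$. In particular, some center has norm at most $6$, and so $|c(x)|\le2|Y(x)|+6$ for every $x$. Consider
$$\Theta=\int|Ga|\,(1+|Y|)\,d\mu+\iint(1+|Y(x)|^2)(\rho(x)-\rho(y))_+^2\,dJ .$$
We have $\mathbb E|Gz|^2=|z|^2$ for every $z$, so Proposition 13(2) gives $\mathbb E\Theta\le6k\lambda_k$. With probability at least $0.9$, therefore, $\Theta\le60k\lambda_k$. Proposition 13(1) then gives $\sum_i\Gamma_i\le Ck\lambda_k$, which bounds (7).

It remains to bound the sweep terms. If $c_i$ is the only center of norm at most $6$, then $\sigma_i\ge k/2\ge1$. Otherwise $s_i\le|c_i|+6\le2|Y(x)|+12$ for all $x\in B_i$. In both cases
$$\frac{E_i}{\sigma_i}\le E_i+\frac{E_i'}{\Delta_i},\qquad E_i'=\iint_{B_i\times\mathcal X}(2|Y(x)|+12)^2(\rho(x)-\rho(y))_+^2\,dJ .$$
Since $\sum_iE_i'\le C\Theta$, Proposition 15 gives $\sum_i\sqrt{E_i/\sigma_i}\le Ck\sqrt{p\ell\lambda_k}$. Conclude with Proposition 13(3) and $\ell=\log(8k)$. $\square$

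**8. Local search and the large sample limit.** Pollard's consistency theorem [19] concerns global minimizers of the $k$-means cost. As stressed in [25], practical algorithms need not find these. Stable configurations, in contrast, are easy to compute.

8.1. *Computing a stable configuration.* Let $\mathcal X$ have $n$ points. Start with any configuration of cost at most $\|Y\|_{L^2(\sigma)}^2$, such as the output of Lloyd's algorithm. While some move lowers the cost by more than $\eta$, perform it and project the new center onto the ball of radius $M$. The projection does not increase the cost. After at most $\|Y\|_{L^2(\sigma)}^2/\eta$ moves, the configuration is $\eta$-stable.

Apart from the $k$ centroid moves, the moves lie on $O(k^2p^2)$ lines. On each line the cost is piecewise quadratic with at most $2n$ breakpoints, so it can be minimized by sorting. Each iteration thus takes polynomially many arithmetic operations and eigenvector computations.

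For Algorithm A, take $\eta=\min\{1/(16k\ell),\Lambda/k\}$. This changes the bound of Theorem 10 by a factor of at most $\sqrt2$. On a connected unweighted graph, $\lambda_2\ge n^{-3}$ [4], so the number of iterations is polynomial in $n$. The same reasoning applies to Theorems 12 and 14.

8.2. *Consistency.* We use the model of [25]. The points $X_1,X_2,\dots$ are drawn independently from a distribution $P$ with full support on a compact metric space. The similarity function $K$ is symmetric, continuous and strictly positive. With $d(x)=\int K(x,y)\,dP(y)$, the limit objects are $\mu=d\cdot P/Z$ and $J=K\cdot P\otimes P/Z$, where $Z=\int d\,dP$.

Assume that $\lambda_1,\dots,\lambda_k$ are simple and smaller than $1$. By Result 1 and Theorem 15 of [25], almost surely the sample eigenvalues converge and, after a choice of signs, the sample embeddings satisfy
$$\max_{j\le n}|F_n(X_j)-F(X_j)|\to0.$$
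The map $F$ is continuous, and the sample measures $\mu_n,J_n$ converge weakly to $\mu,J$.

THEOREM 16 (The limit clustering). *Let $\mathcal C^{(n)}$ be $\eta_n$-stable for $(F_n,\mu_n)$, with $\eta_n\to0$. Almost surely, every subsequence has a further subsequence along which the following statements hold for some partition $B_1,\dots,B_k$ of $\mathcal X$.*

1. *The fraction of sample points whose label differs from their label in this partition tends to zero.*
2. *The sample conductances converge to $\phi(B_i)$, and $\big(\sum_i\phi(B_i)^2\big)^{1/2}\le64\,k\sqrt{\ell\Lambda}$.*

*If the $\mathcal C^{(n)}$ are minimizers and the limit problem has a unique minimizer up to labeling, then the whole sequence converges up to labeling.*

PROOF. The centers are bounded, so we may pass to a subsequence with $\mathcal C^{(n)}\to\mathcal C$. Let $B_i$ and $g$ be the cells and the margin of $\mathcal C$ for $F$. The function $g$ is continuous, and the sample margins satisfy $g_n-g\to0$ uniformly on the sample.

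By Proposition 9, the numbers $\Delta_i^{(n)}$ are bounded away from zero for large $n$. Hence so are the cell masses and the distances between centers. Apply Proposition 8 to the restriction of $\mu_n$ to $\{g_n\le\tau\}$ in each cell. This gives
$$\limsup_n\mu_n\{g_n\le\tau\}\le C'\sqrt\tau,$$
with $C'$ independent of $\tau$. By weak convergence, $\mu\{g<\tau/2\}\le C'\sqrt\tau$. Thus $\{g=0\}$ is a null set, and it contains the boundaries of the $B_i$.

For each $\tau>0$ and large $n$, the two labels agree at all sample points with $g_n>\tau$. As the weights $n\mu_n(X_j)$ are bounded below, statement 1 follows. The marginal of $J_n$ is $\mu_n$, so the mislabeled points contribute $o(1)$ to every cut. Weak convergence now gives convergence of the conductances, and Theorem 10 passes to the limit.

Finally, the sample costs converge uniformly on bounded sets of configurations. Limits of minimizers are therefore minimizers. $\square$

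**9. Limits of the guarantees.** In the first two examples we leave $\mu$ and $J$ unnormalized. A common rescaling changes neither eigenvalues, conductances nor the $k$-means problem. Loops can be added to make $\mu$ the degree measure.

EXAMPLE 1 (Sign cuts and Lloyd's iteration). *For every small $\varepsilon>0$, there is a graph with $\lambda_2\le\varepsilon$ whose sign cut has conductance $1/4$ and is a fixed point of Lloyd's iteration.*

PROOF. Take a path on four vertices of unit mass, with edge weights $\varepsilon,1/2,\varepsilon$. The nonconstant even eigenvector has eigenvalue $2\varepsilon$. On odd vectors, $L$ acts by the matrix with rows $(\varepsilon,-\varepsilon)$ and $(-\varepsilon,1+\varepsilon)$. Its smaller eigenvalue is below $\varepsilon$ and has a positive eigenvector. The sign cut thus removes the middle edge. By symmetry, the midpoint of its two centroids is zero. $\square$

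So a condition beyond Lloyd stationarity is necessary. The next example shows the benefit of row normalization.

EXAMPLE 2 (The factor $\ell$ cannot be dropped). *For every $0<\varepsilon\le1/20$, there is a graph with $\lambda_3\le11\varepsilon$ on which every minimizer in Algorithm A, with $k=3$, has a cell of conductance at least $1/8$.*

PROOF. Take vertices $x,y,z$ of unit mass, with $J(x,y)=\varepsilon$ and $J(y,z)=1/2$. The second eigenvalue of this path is at most $3\varepsilon/2$, and its third exceeds $1$. Its unit second eigenvector $f$ has $f(y)\ne f(z)$, since otherwise the equation at $z$ would force $f=0$. Fix $N$ with $12/N<(f(y)-f(z))^2/2$.

Add vertices $1,\dots,N$ with masses $\mu(j)=\delta4^{-j}$. With $\gamma=\varepsilon2^{-N}$, put
$$J(j,j')=\gamma\sqrt{\mu(j)\mu(j')}\quad(j\ne j'),\qquad J(j,x)=10\varepsilon\mu(j)-\sum_{j'\ne j}J(j,j')\ge0 .$$
As $\delta\to0$, the matrix of $L$ in the basis of normalized indicators converges to the direct sum of the path Laplacian and $(10\varepsilon+\gamma)I-\gamma\mathbf 1\mathbf 1^t$. The least eigenvalue of the second block is simple and lies in $[9\varepsilon,10\varepsilon]$. Up to signs and $o(1)$ in $L^2(\mu)$, we therefore have $f_2=f$ and $f_3=h$. Here $h(j)=(N\mu(j))^{-1/2}$, and both functions are extended by zero.

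The masses decrease geometrically, so $(\int_Ah\,d\mu)^2/\mu(A)\le4/N$ for every set $A$. A partition into three cells with $y$ and $z$ together thus has cost at least
$$\tfrac12(f(y)-f(z))^2+1-12/N-o(1).$$
The partition with singleton cells $\{y\}$ and $\{z\}$ has cost at most $1+o(1)$. For small $\delta$, every minimizer therefore separates $y$ from $z$. The cell of $y$ has cut at least $1/2$ and mass at most $4$. $\square$

Finally, we show the benefit of projection.

EXAMPLE 3 (A polynomial loss in $k$ is necessary). *For every $k\ge100$, there is a graph with $\lambda_k\le12/k$ on which every minimizer in Algorithm A or B produces $k$ clusters of conductance at least $3/4$. The graph has a $k$-partition in which all conductances are at most $23/k$.*

PROOF. Let $\mathcal X$ consist of the ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,k\}$, with uniform measure. Call $i$ the row of $(i,j)$, and call $(j,i)$ its reverse. Let $S$ be the reversal operator and $A$ the operator that averages over rows. Put
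$$\tau=\frac{10}k,\qquad\theta=1-\tau,\qquad\gamma=\frac{\theta k}{(k-1)(1+\theta)}\le0.51 .$$
Define $\beta$ by $(1-\beta)\tau=\theta(1-\gamma)\beta$, so that $\beta\le23/k$. Let
$$L=(1-\beta)(I-S)+\beta(I-A).$$

*The embedding.* If $\sum_ia_i=0$, the span of the functions $(i,j)\mapsto a_i$ and $(i,j)\mapsto a_j$ is invariant under $L$. Substitution shows that $a_i+\theta a_j$ is an eigenfunction with eigenvalue $\gamma\beta\le12/k$. The trace on this span is $2-\beta$, so the other eigenvalue exceeds $\beta$. On the orthogonal complement of these spans and the constants, $A=0$ and hence $L\ge\beta$.

Thus $\lambda_2=\dots=\lambda_k=\gamma\beta<\lambda_{k+1}$. Up to a similarity transformation, the embedding is $y_{(i,j)}=e_i+\theta e_j$. Since $|F|$ is constant, the two algorithms coincide.

*The optimal partition.* For a cell $B$ with $m$ points, put
$$T(B)=\frac1m\sum_{x\ne x'\in B}(1-y_x\cdot y_{x'}),$$
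the sum being over ordered pairs. The cost of $B$ is proportional to $(m-1)\theta^2+T(B)$. An optimal partition has $k$ nonempty cells, and therefore minimizes $\sum_BT(B)$. The partition into rows gives the value zero.

A summand is zero for points in the same row, equals $1-2\theta$ for reverse points, and is at least $\tau$ otherwise. Let $n_x$ count the points of $B$ outside the row of $x$, and let $b$ count the points of $B$ whose reverse is in $B$. Then $mT(B)\ge\tau\sum_xn_x-b$.

We have $n_x\ge(m-k+1)_+$, and $n_x+n_{x'}\ge m$ when $x,x'\in B$ are reverses. Averaging the two resulting lower bounds on $\sum_xn_x$ gives
$$T(B)\ge\frac\tau2(m-k+1)_++b\Big(\frac\tau4-\frac1m\Big).$$
The last term is at least $-1$, and it is positive if $m\ge k/2$ and $b>0$.

Suppose that $q$ cells have $m<k/2$. The average cell size is $k-1$, so $\sum_B(m-k+1)_+\ge q(k/2-1)$. Since $\frac\tau2(k/2-1)>1$, the inequality $\sum_BT(B)\le0$ forces $q=0$, and then $b=0$ in every cell. Every point is thus separated from its reverse, and every cell has conductance at least $1-\beta\ge3/4$.

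On the other hand, any partition that keeps reverse pairs together has all conductances at most $\beta$. $\square$

**10. Conclusion.** Spectral clustering with $k$-means satisfies a Cheeger inequality without an eigengap or a model for the data. The guarantee holds for efficiently computable local optima and for their large sample limits.

The analysis has three practical consequences. Lloyd's iteration should be supplemented by moves that relocate a center. Normalizing the rows protects against eigenvectors that are spread over many scales. When $k$ is large, a random projection before $k$-means improves the worst-case loss in the normalized cut from polynomial to polylogarithmic in $k$.

We have not determined the exact power of $k$ for the unprojected algorithms. Up to logarithms, the worst case of $\max_i\phi(B_i)/\sqrt{\lambda_k}$ lies between $k^{1/2}$ and $k^{3/2}$.
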